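\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\haus}{\mathcal H^{n-1}}
\newcommand{\ue}{\mathbf u}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Fill}{fill}
\newcommand{\topi}{\operatorname{im}_T}

\title[A short proof of (INV) for weak limits]{A short proof of the (INV) condition for weak limits of $W^{1,n-1}$ homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_m$ be homeomorphisms between Lipschitz domains in $\mathbb R^3$ with common boundary values, positive Jacobians and $\sup_m\int(|Df_m|^2+J_{f_m}^{-2})<\infty$. Dole\v zalov\'a, Hencl and Mal\'y proved that their weak limit satisfies the (INV) condition, and that the same holds in every dimension $n\ge3$ with suitable exponents. We give a short direct proof of their theorem in all these dimensions.

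The main step is a maximal function estimate. It shows that all the bubbles formed by the image of a sphere, taken together, contain almost no material.
\end{abstract}

\maketitle

\section{Introduction}

A deformation $f\colon\Omega\to\rn$ of an elastic body should not send two pieces of material to the same place. The mathematical study of this requirement goes back to Ball \cite{Ball} and to Ciarlet and Ne\v cas \cite{CN}. For models that allow cavitation, M\"uller and Spector \cite{MS} expressed it by the (INV) condition: for almost every sphere, the material inside stays inside the image of the sphere, and the material outside stays outside. In $W^{1,p}$ with $p>n-1$ this condition passes to weak limits, because on almost every sphere a subsequence converges uniformly.

The Neohookean energy in $\mathbb R^3$ only controls the borderline exponent $p=n-1$. Conti and De Lellis \cite{CDL} defined (INV) in this case by means of the degree of Brezis and Nirenberg \cite{BN}, and showed that it can be lost in a weak limit of homeomorphisms. A tiny cap of a sphere may be inflated to a large bubble with a shrinking neck. The limit map does not see the bubble, and the material in it ends up on the wrong side. See \cite{BHMCR,BHZ} for further examples and \cite{BHMCR2} for a resulting Lavrentiev phenomenon.

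Dole\v zalov\'a, Hencl and Mal\'y showed that a sufficiently strong penalty on compression prevents this. Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{DHM}}]\label{main}
Let $n\ge3$, $a=\frac{n-1}{n^2-3n+1}$, and let $\Omega,\Omega'\subset\rn$ be bounded Lipschitz domains. Suppose that $f_m\in W^{1,n-1}(\Omega,\rn)$, $m=0,1,2,\dots$, are homeomorphisms of $\overline\Omega$ onto $\overline{\Omega'}$ such that $J_{f_m}>0$ a.e., $f_m=f_0$ on $\partial\Omega$ and
\begin{equation}\label{key}
\sup_m\int_\Omega\bigl(|Df_m|^{n-1}+J_{f_m}^{-a}\bigr)\,dx<\infty.
\end{equation}
If $f_m\to f$ weakly in $W^{1,n-1}(\Omega,\rn)$, then $f$ satisfies the (INV) condition.
\end{thm}

In \cite{DHM} the energy contains $\varphi(J_{f_m})$ for a convex doubling function $\varphi(t)\ge t^{-a}$, and a bound on that energy implies \eqref{key}. We also recover the more general version with integrable distortion, \cite[Theorem 3.1(a)]{DHM}; see Theorem \ref{distthm} below. For $n=3$ the exponent $a=2$ cannot be lowered \cite[Theorem 1.2]{DHM}. A related theorem of Dole\v zalov\'a, Hencl and Molchanova \cite{DHMo} assumes instead that the cofactors are equiintegrable, which prevents large bubbles from forming at all.

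The proof in \cite{DHM}, the only one we know of, is by contradiction. It extends the mappings across $\partial\Omega$, and passes from balls to cuboids and hollowed cuboids to reduce the two ways in which (INV) can fail to one. It then closes the bubbles by $(n-1)$-harmonic replacement and discards the small ones by an isoperimetric inequality. Finally it follows a family of segments through the neck of a large bubble.

None of these steps is needed below. We compare $f_m$ on a sphere with a mollification $h$ of $f$. Along the straight homotopy from $h$ to $f_m$ the degree can change only inside the bubbles (Lemmas \ref{l:caps} and \ref{l:degree}). If a point $x$ is mapped into a bubble, then the Poincar\'e inequality forces a certain maximal function to be large at $x$ (Lemma \ref{l:bubbles}). This maximal function does not depend on the bubble. So one application of the weak type inequality handles all bubbles, whatever their number and size, and both sides of the sphere.

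Two ideas are taken from \cite{DHM}. The first is to cut the sphere along $(n-2)$-dimensional spheres, where the Morrey inequality applies. The second is to combine the small $n$-capacity of a neck with an estimate of Koskela and Mal\'y \cite{KM}. Controlling averages of critical Sobolev mappings by the Poincar\'e inequality goes back to Schoen and Uhlenbeck \cite{SU}; see also \cite{BN}. The choice of a ball of half density in Lemma \ref{l:bubbles} is modelled on the usual proof of Gustin's boxing inequality \cite{G}.

\section{Preliminaries}

\subsection{Notation and standard inequalities}
If $\beta$ is a ball and $L>0$, then $L\beta$ is the concentric ball with $L$ times the radius. On a sphere $S$ we write $U(z,t)=S\cap B(z,t)$ for the open cap centred at $z\in S$, and $D_\tau$ for the tangential gradient. Boundaries of subsets of $S$ are relative to $S$, and integrals over them are taken with respect to the Hausdorff measure of the appropriate dimension. For a compact set $X\subset\rn$, we let $\Fill(X)$ be the union of $X$ and the bounded components of $\rn\setminus X$.

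We use the Poincar\'e and Morrey inequalities, the compact embeddings of $W^{1,p}$ and $BV$, and the following three standard facts (see \cite{EG}, and \cite[Theorem A.35]{HK} for the first).

If $g\in W^{1,1}(\Omega,\rn)$ is one-to-one and $\psi\ge0$ is a Borel function, then
\begin{equation}\label{area}
\int_\Omega\psi(g(x))\,|J_g(x)|\,dx\le\int_{\rn}\psi(y)\,dy.
\end{equation}
If $\Omega$ is a bounded Lipschitz domain, $\Gamma\subset\partial\Omega$ is nonempty and relatively open, and $w\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ vanishes on $\Gamma$, then the trace and Poincar\'e inequalities give
\begin{equation}\label{friedrichs}
\int_\Omega|w|\le C(\Omega,\Gamma)\int_\Omega|Dw|.
\end{equation}
If $\Phi\ge0$, $c>0$ and each point of a set $A$ is the centre of a ball $Q\subset\Omega$ with $\int_Q\Phi\ge c|Q|$, then the weak type estimate for the maximal function gives
\begin{equation}\label{weaktype}
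|A|\le\frac{C(n)}{c}\int_\Omega\Phi.
\end{equation}

\subsection{Degree for continuous mappings}
Let $V\subset\rn$ be bounded and open, and let $g\colon\overline V\to\rn$ be continuous. The Brouwer degree $\deg(g,V,y)$, $y\notin g(\partial V)$, depends only on $g|_{\partial V}$ and has the following properties \cite{FG}.
\begin{enumerate}[(D1)]
\item It is locally constant in $y$ and vanishes outside $\Fill(g(\partial V))$.
\item If $V_1,\dots,V_k\subset V$ are open and disjoint and $y\notin g(\overline V\setminus\bigcup_jV_j)$, then $\deg(g,V,y)=\sum_j\deg(g,V_j,y)$.
\item If $g$ is one-to-one, then it equals $\pm1$ on $g(V)$ and $0$ outside $g(\overline V)$.
\end{enumerate}

\subsection{Degree for $W^{1,n-1}\cap L^\infty$ mappings}
Let $B$ be a ball with boundary $S$ and outer normal $\nu$, and let $f\in W^{1,n-1}(S,\rn)\cap L^\infty(S,\rn)$. As in \cite{CDL,DHM}, the degree $\Deg(f,B,\cdot)$ is defined by
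\begin{equation}\label{Deg}
\int_{\rn}\Deg(f,B,y)\dive\ue(y)\,dy=\int_S(\ue\circ f)\cdot(\cof Df)\nu\,d\haus
\end{equation}
for all smooth vector fields $\ue$ with compactly supported divergence. The vector $(\cof Df)\nu$ is a homogeneous polynomial of degree $n-1$ in $D_\tau f$. For Lipschitz $f$ the Brouwer degree satisfies \eqref{Deg}, see \cite[Proposition 2.1]{MS}. The next lemma is well known (cf.\ \cite{CDL,DHM}); its proof also shows that $\Deg$ is a well defined, integer valued function.

\begin{lemma}\label{l:average}
Let $h_\rho(z)$ be the mean value of $f$ over $U(z,\rho)$. Then $h_\rho$ is Lipschitz on $S$, and
$$
\lim_{\rho\to0}\bigl|\{y\in\rn:\ \deg(h_\rho,B,y)\ne\Deg(f,B,y)\}\bigr|=0.
$$
\end{lemma}

\begin{proof}
As $f$ is bounded, the mappings $h_\rho$ are Lipschitz and uniformly bounded. Averaging over caps commutes with rotations, hence with derivatives along the rotation fields, which span the tangent spaces. Thus $h_\rho\to f$ in $W^{1,n-1}(S,\rn)$, and the right hand side of \eqref{Deg} for $h_\rho$ converges to that for $f$. By \eqref{Deg} and (D1), the functions $\deg(h_\rho,B,\cdot)$ are bounded in $BV(\rn)$ and vanish outside a fixed ball. Therefore they converge to $\Deg(f,B,\cdot)$ in $L^1(\rn)$. Since they are integer valued, the claim follows.
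\end{proof}

\subsection{(INV) condition}

\begin{definition}[\cite{CDL,DHM}]
The topological image $\topi(f,B)$ is the set of density points of $\{y:\Deg(f,B,y)\ne0\}$. A mapping $f\in W^{1,n-1}(\Omega,\rn)\cap L^\infty(\Omega,\rn)$ satisfies (INV) in a ball $B\subset\subset\Omega$ if
\begin{enumerate}[(i)]
\item the trace of $f$ on $\partial B$ belongs to $W^{1,n-1}\cap L^\infty$,
\item $f(x)\in\topi(f,B)$ for a.e.\ $x\in B$,
\item $f(x)\notin\topi(f,B)$ for a.e.\ $x\in\Omega\setminus B$.
\end{enumerate}
It satisfies (INV) if, for each $x_0\in\Omega$, it does so in $B(x_0,r)$ for almost all sufficiently small $r$.
\end{definition}

\subsection{Estimates of measure of preimages}

\begin{lemma}\label{l:preimage}
Let $\varphi\colon(0,\infty)\to[0,\infty)$ be a Borel function with $\varphi(t)\to\infty$ as $t\to0^+$. Let $f_m\in W^{1,1}(\Omega,\rn)$ be one-to-one with $J_{f_m}>0$ a.e.\ and $\int_\Omega\varphi(J_{f_m})\le C_1$, and let $f_m\to f$ a.e. Then for every $\sigma>0$ there is $\ep>0$ such that
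$$
|E|<\ep\quad\Longrightarrow\quad|f^{-1}(E)|\le\sigma\ \text{ and }\ |f_m^{-1}(E)|\le\sigma\ \text{ for all }m.
$$
\end{lemma}

\begin{proof}
We may assume that $E$ is open. For $t>0$, \eqref{area} gives
$$
|f_m^{-1}(E)|\le|\{J_{f_m}\le t\}|+\frac1t\int_{f_m^{-1}(E)}J_{f_m}\le\frac{C_1}{\inf_{(0,t]}\varphi}+\frac{|E|}{t}.
$$
Choose first $t$ and then $\ep$. The bound for $f$ follows by the Fatou lemma, because $\chi_E\circ f\le\liminf_m\chi_E\circ f_m$ a.e.
\end{proof}

\section{Weak limits satisfy (INV)}

For a mapping $g$ with $J_g>0$ a.e.\ we denote its distortion by $K_g=|Dg|^n/J_g$.

\begin{thm}\label{distthm}
Let $n\ge3$, let $\Omega\subset\rn$ be a bounded Lipschitz domain, let $\Omega'\subset\rn$ be a bounded domain, and let $\varphi$ be as in Lemma \ref{l:preimage}. Suppose that $f_m\in W^{1,n-1}(\Omega,\rn)$ are homeomorphisms of $\overline\Omega$ onto $\overline{\Omega'}$ such that $J_{f_m}>0$ a.e., $f_m=f_0$ on $\partial\Omega$ and
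\begin{equation}\label{energy}
\int_\Omega\Bigl(\varphi(J_{f_m})+K_{f_m}^{\frac1{n-1}}\Bigr)\,dx\le C_1\qquad\text{for all }m.
\end{equation}
If $f_m\to f$ weakly in $W^{1,n-1}(\Omega,\rn)$, then for every $x_0\in\Omega$ and a.e.\ $r<\dist(x_0,\partial\Omega)$ the mapping $f$ satisfies (INV) in $B(x_0,r)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{DHM}, the Young inequality with exponents $\frac{(n-1)^2}{n}$ and $\frac{(n-1)^2}{n^2-3n+1}$ gives
$$
K_{f_m}^{\frac1{n-1}}=|Df_m|^{\frac n{n-1}}J_{f_m}^{-\frac1{n-1}}\le|Df_m|^{n-1}+J_{f_m}^{-a}.
$$
So Theorem \ref{distthm} applies with $\varphi(t)=t^{-a}$.
\end{proof}

We prove Theorem \ref{distthm} by means of three lemmas. The first covers a sphere by small caps whose boundaries are mapped by $f_m$ into small balls. These balls are the necks of the bubbles.

\begin{lemma}\label{l:caps}
Let $B$ be a ball, $S=\partial B$ and $f\in W^{1,n-1}(S,\rn)\cap L^\infty(S,\rn)$. Let $f_m$ be continuous on $S$, bounded in $W^{1,n-1}(S,\rn)$ and convergent to $f$ in $L^{n-1}(S,\rn)$. Then for every $\ep>0$ there is a Lipschitz mapping $h\colon S\to\rn$ with the following properties.
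\begin{enumerate}[\rm(a)]
\item $|\{y:\deg(h,B,y)\ne\Deg(f,B,y)\}|<\ep$.
\item For each large $m$ there are finitely many open caps $U_j$ covering $S$ and closed balls $\beta_j\subset\rn$ such that
$$
\diam U_j<\ep,\qquad\sum_j|3\beta_j|<\ep,\qquad h(\overline{U_j})\cup f_m(\partial U_j)\subset\beta_j.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=n-1$, and let $M$ be a bound for $\int_S(1+|D_\tau f|^p+|D_\tau f_m|^p)$. Let $\theta\in(0,\frac12)$, and let $\rho$ be less than a tenth of the radius of $S$. Both are fixed at the end, and the constants $C$ depend only on $n$. We take $h=h_\rho$ from Lemma \ref{l:average}.

Let $\{z_j\}$ be a maximal $\rho$-separated subset of $S$. The caps $U(z_j,\rho)$ cover $S$, and the caps $U_j^*=U(z_j,3\rho)$ have overlap at most $C$. Let $c_j$ be the mean value of $f$ over $U_j^*$, and set
$$
e_j=\int_{U_j^*}(1+|D_\tau f|^p)>0,\qquad b_j=\int_{U_j^*}|D_\tau f_m|^p.
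$$
The Poincar\'e inequality gives $\rho^{-p}\int_{U_j^*}|f-c_j|^p\le Ce_j$. Since $\haus(U(z,\rho))$ is comparable to $\rho^p$ and $f_m\to f$ in $L^p$, we obtain, for all $j$ and all large $m$,
\begin{equation}\label{poinc}
|h-c_j|^p\le Ce_j\ \text{ on }\overline{U(z_j,2\rho)},\qquad\rho^{-p}\int_{U_j^*}|f_m-c_j|^p\le Ce_j.
\end{equation}

For $t\in(\rho,2\rho)$ the set $T_t=\partial U(z_j,t)$ is an $(n-2)$-dimensional sphere of radius between $\rho/2$ and $2\rho$, and $f_m\in W^{1,p}(T_t,\rn)$ for a.e.\ $t$. As $p-(n-2)=1$, the Morrey inequality on caps of $T_t$ of radius $\theta\rho$ gives
$$
\max_{T_t}|f_m-c_j|^p\le C\theta\rho\int_{T_t}|D_\tau f_m|^p+C(\theta\rho)^{2-n}\int_{T_t}|f_m-c_j|^p.
$$
Averaging over $t\in(\rho,2\rho)$ and using \eqref{poinc}, we find $t_j\in(\rho,2\rho)$ such that
$$
\max_{T_{t_j}}|f_m-c_j|^p\le r_j^p,\qquad\text{where }r_j^p:=C(\theta b_j+\theta^{2-n}e_j).
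$$
Put $U_j=U(z_j,t_j)$ and $\beta_j=\overline B(c_j,r_j)$. With $C$ large enough, \eqref{poinc} also gives $h(\overline{U_j})\subset\beta_j$. Finally, $\sum_j(b_j+e_j)\le CM$ and $\frac np=1+\frac1p$, so
$$
\sum_j|3\beta_j|\le C(\theta M)^{n/p}+C\theta^{(2-n)n/p}M\max_je_j^{1/p}.
$$
Fix $\theta$ so that the first term is less than $\ep/2$. By the absolute continuity of the integral, $\max_je_j\to0$ as $\rho\to0$. Hence for small $\rho$ the second term is less than $\ep/2$, we have $\diam U_j\le4\rho<\ep$, and (a) holds by Lemma \ref{l:average}.
\end{proof}

The second lemma is purely topological. The sets removed in \eqref{outside} are what we call bubbles.

\begin{lemma}\label{l:degree}
Let $B$ be a ball, $S=\partial B$, and let $g,h\colon S\to\rn$ be continuous. Let $U_1,\dots,U_k$ be open caps covering $S$, and let $\beta_j$ be closed balls with $h(\overline{U_j})\cup g(\partial U_j)\subset\beta_j$. Then
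\begin{equation}\label{outside}
\deg(g,B,y)=\deg(h,B,y)\qquad\text{for }y\notin\bigcup_j\Fill\bigl(g(\overline{U_j})\cup3\beta_j\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $B=B(0,1)$, and number the caps so that the radii of $\beta_j$ are nondecreasing. The sets $S_j=U_j\setminus\bigcup_{i<j}\overline{U_i}$ are open in $S$ and disjoint, and they cover $S\setminus\bigcup_i\partial U_i$. Define
$$
H(tz)=(2-t)h(z)+(t-1)g(z),\qquad z\in S,\ t\in[1,2],
$$
extend $H$ continuously to $B$, and put $V_j=\{tz:\ z\in S_j,\ 1<t<2\}$. If $z\in\partial U_i$, then $H(tz)\in\beta_i$ by convexity. So $y$ as in \eqref{outside} can be attained by $H$ only in $B\cup\bigcup_jV_j$, and (D2) gives
$$
\deg(g,B,y)=\deg(H,2B,y)=\deg(h,B,y)+\sum_j\deg(H,V_j,y).
$$
If $z\in\partial S_j$, then $z\in\overline{U_j}\cap\partial U_i$ for some $i\le j$. Thus $h(z)\in\beta_i\cap\beta_j$, and by our numbering $H(tz)\in\beta_i\subset3\beta_j$. Consequently $H(\partial V_j)\subset g(\overline{U_j})\cup3\beta_j$, and every term of the sum vanishes by (D1).
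\end{proof}

The third lemma says that bubbles with small necks contain little material. It is the only place where the distortion and the boundary values are used.

\begin{lemma}\label{l:bubbles}
Let $f_m$ be as in Theorem \ref{distthm} and let $S\subset\Omega$ be a sphere. For every $\sigma>0$ there is $\ep>0$ with the following property. If $F_j\subset S$ are finitely many nonempty compact sets with $\diam F_j<\ep$, and $\beta_j$ are closed balls with $\sum_j|\beta_j|<\ep$, then
\begin{equation}\label{little}
\Bigl|f_m^{-1}\Bigl(\bigcup_j\Fill\bigl(f_m(F_j)\cup\beta_j\bigr)\Bigr)\Bigr|\le\sigma\qquad\text{for every }m.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1. Two pieces of the boundary.}
Let $y_1$ and $y_2$ be points of $\overline{\Omega'}$ with the largest and the smallest first coordinate, and consider the rays $\ell_1=y_1+[0,\infty)\mathbf e_1$ and $\ell_2=y_2-[0,\infty)\mathbf e_1$. By invariance of domain $f_m(\Omega)$ is open, so it misses both rays. In particular $f_0^{-1}(y_i)\in\partial\Omega$. Choose connected relatively open neighbourhoods $\Gamma_i\subset\partial\Omega$ of these two points, so small that the sets
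$$
\Sigma_i=f_0(\Gamma_i)\cup\ell_i,\qquad i=1,2,
$$
have distance $d>0$. Each $\Sigma_i$ is connected and unbounded. Since $f_m=f_0$ on $\Gamma_i$, it is disjoint from $f_m(\Omega)$ for every $m$.

\smallskip
\underline{Step 2. A test function.}
Fix $\delta>0$ so that
$$
N=\{x\in\Omega:\ \dist(x,S\cup\partial\Omega)\le2\delta\}
$$
has measure less than $\sigma/2$. We shall choose $L>1$ large and then $\ep<\delta/2$ small, in particular so small that $\diam\beta_j<d$ for all $j$. The constants below depend only on $n$, $\Omega$, $\Gamma_1$, $\Gamma_2$ and $C_1$. Fix $m$ and write
$$
g=f_m,\qquad Z=g^{-1}\Bigl(\bigcup_jL\beta_j\Bigr),\qquad\kappa=\frac{K_g^{1/(n-1)}}{\log L}.
$$

Let $A$ be the preimage in \eqref{little} and let $x\in A\setminus(N\cup Z)$. Then for some $j$ the point $g(x)$ lies in a bounded component $G$ of $\rn\setminus(g(F_j)\cup\beta_j)$. Since $\diam F_j<\ep$, there is a smooth function $\eta\colon\rn\to[0,1]$ such that
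$$
\eta=0\text{ near }F_j,\qquad\eta=1\text{ on }B(x,\delta),\qquad\int_{\rn}|D\eta|\le C\ep^{n-1}.
$$
Let $\beta_j=\overline B(c_j,r_j)$. Fix a smooth $\lambda\colon\mathbb R\to[0,1]$ with $\lambda=0$ on $(-\infty,\frac12]$ and $\lambda=1$ on $[1,\infty)$, and put $u(y)=\lambda\bigl(\log(|y-c_j|/r_j)/\log L\bigr)$, $u(c_j)=0$. Then $u$ is smooth,
$$
u=0\text{ near }\beta_j,\qquad u=1\text{ outside }L\beta_j,\qquad\int_{\rn}|Du|^n\le C(\log L)^{1-n}.
$$
For measurable $Q\subset\Omega$, the H\"older inequality and \eqref{area} give the estimate of Koskela and Mal\'y \cite{KM}:
\begin{equation}\label{KM}
\begin{aligned}
\int_Q|D(u\circ g)|&\le\Bigl(\int_Q|Du(g)|^nJ_g\Bigr)^{\frac1n}\Bigl(\int_QK_g^{\frac1{n-1}}\Bigr)^{\frac{n-1}n}\\
&\le C\Bigl(\int_Q\kappa\Bigr)^{\frac{n-1}n}.
\end{aligned}
\end{equation}

Now define on $\overline\Omega$
$$
w=\eta\cdot(u\circ g)\cdot(\chi_G\circ g).
$$
The last factor is locally constant outside $g^{-1}(\partial G)$. Since $g$ is one-to-one, $g^{-1}(\partial G)\subset F_j\cup g^{-1}(\beta_j)$, and the product of the first two factors vanishes near this set. So near each point of $\overline\Omega$ the function $w$ coincides either with $0$ or with $\eta\cdot(u\circ g)$. Hence
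$$
w\in W^{1,1}(\Omega)\cap C(\overline\Omega),\qquad|Dw|\le|D\eta|+|D(u\circ g)|,\qquad w(x)=1.
$$

\smallskip
\underline{Step 3. The integral of $w$ is small.}
The ball $\beta_j$ misses one of the sets $\Sigma_i$. This $\Sigma_i$ is then an unbounded connected subset of $\rn\setminus(g(F_j)\cup\beta_j)$, so it misses $G$. Thus $w=0$ on $\Gamma_i$. By \eqref{friedrichs}, \eqref{KM} and \eqref{energy},
\begin{equation}\label{global}
\int_\Omega w\le C\ep^{n-1}+C(\log L)^{-\frac{n-1}n}<\tfrac12|B(x,\delta)|,
\end{equation}
provided that $L$ is large and $\ep$ is small in terms of $\delta$.

\smallskip
\underline{Step 4. A ball on which $w$ has mean value $\frac12$.}
The mean value of $w$ over $B(x,t)$ is continuous in $t$. It tends to $1$ as $t\to0$, and by \eqref{global} it is less than $\frac12$ for $t=\delta$. So it equals $\frac12$ for some ball $Q=B(x,t)$ with $t<\delta$. On $Q$ we have $\eta=1$, and on $Q\setminus Z$ the function $w$ takes only the values $0$ and $1$. The Poincar\'e inequality and \eqref{KM} yield
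$$
\tfrac12|Q\setminus Z|\le\int_Q\bigl|w-\tfrac12\bigr|\le C|Q|^{\frac1n}\int_Q|Dw|\le C|Q|^{\frac1n}\Bigl(\int_Q\kappa\Bigr)^{\frac{n-1}n}.
$$
Therefore either $|Q\cap Z|\ge\frac12|Q|$ or $\int_Q\kappa\ge c|Q|$, where $c=c(n)\in(0,\frac12)$. In both cases
$$
\int_Q(\chi_Z+\kappa)\ge c|Q|.
$$
The function $\chi_Z+\kappa$ depends neither on $x$ nor on $j$. So \eqref{weaktype} applies to $A\setminus(N\cup Z)$ and gives
$$
|A|\le|N|+|Z|+C\int_\Omega(\chi_Z+\kappa)\le\frac\sigma2+C|Z|+\frac C{\log L}.
$$
Fix $L$ large enough for \eqref{global} and so that the last term is at most $\sigma/4$. Since $|\bigcup_jL\beta_j|<L^n\ep$, Lemma \ref{l:preimage} shows that $C|Z|\le\sigma/4$ for small $\ep$, uniformly in $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distthm}]
\underline{Step 1. Choice of the sphere.}
By the compact embedding we may pass to a subsequence with $\sum_m\int_\Omega|f_m-f|^{n-1}<\infty$. Then $f_m\to f$ a.e., and in particular $f$ is bounded. Fix $x_0\in\Omega$. By the Fubini theorem and the Fatou lemma, for a.e.\ $r<\dist(x_0,\partial\Omega)$ the sphere $S=\partial B(x_0,r)$ has the following properties: the traces of $f$ and of all $f_m$ belong to $W^{1,n-1}(S,\rn)\cap L^\infty(S,\rn)$, $f_m\to f$ in $L^{n-1}(S,\rn)$, and
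$$
\liminf_{m\to\infty}\int_S|D_\tau f_m|^{n-1}\,d\haus<\infty.
$$
Fix such an $r$, write $B=B(x_0,r)$, and pass to a further subsequence that is bounded in $W^{1,n-1}(S,\rn)$. With $E=\topi(f,B)$, it remains to show that $\chi_E\circ f=\chi_B$ a.e.\ in $\Omega$.

\smallskip
\underline{Step 2. Replacing $f_m$ by $h$.}
Given $\sigma>0$, take $\ep$ small enough for both Lemma \ref{l:preimage} and Lemma \ref{l:bubbles}. Let $h$ be given by Lemma \ref{l:caps} and set
$$
E_h=\{y\in\rn\setminus h(S):\ \deg(h,B,y)\ne0\}.
$$
For large $m$ take the caps $U_j$ and the balls $\beta_j$ from Lemma \ref{l:caps}(b). Apply Lemma \ref{l:degree} with $g=f_m$, and Lemma \ref{l:bubbles} to the sets $\overline{U_j}$ and the balls $3\beta_j$. We obtain
$$
\deg(h,B,f_m(x))=\deg(f_m,B,f_m(x))
$$
for all $x\in\Omega$ outside a set of measure at most $\sigma$. By (D3) the right hand side is $\pm\chi_B(x)$. Hence
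\begin{equation}\label{almost}
\int_\Omega|\chi_{E_h}\circ f_m-\chi_B|\le\sigma\qquad\text{for all large }m.
\end{equation}

\smallskip
\underline{Step 3. Passing to the limit.}
By (D1) the function $\chi_{E_h}$ is continuous outside $h(S)$. This is a null set because $h$ is Lipschitz, so $f(x)\notin h(S)$ for a.e.\ $x$ by Lemma \ref{l:preimage}. Thus $\chi_{E_h}\circ f_m\to\chi_{E_h}\circ f$ a.e., and \eqref{almost} holds with $f$ in place of $f_m$. By Lemma \ref{l:caps}(a) and the Lebesgue density theorem, the symmetric difference of $E$ and $E_h$ has measure less than $\ep$. Its preimage under $f$ therefore has measure at most $\sigma$, and
$$
\int_\Omega|\chi_E\circ f-\chi_B|\le2\sigma.
$$
Since $\sigma>0$ was arbitrary, $f$ satisfies (INV) in $B$.
\end{proof}

\end{document}
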